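\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\BMO}{\textit{BMO}}
\newcommand{\PW}{\textit{PW}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{{\mathbb R}^d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title[An exact criterion for wavelet frame bijectivity]{An exact criterion for wavelet frame bijectivity on Lebesgue and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

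\begin{abstract}
We find a necessary and sufficient condition for a wavelet frame operator to be bijective on $L^p$, on the Hardy space $H^p$ with $0<p\leq 1$, or on $\BMO$, in any dimension. Bijectivity on both $H^1$ and $\BMO$ holds exactly when the $L^2$ inverse exists and is a cancellative Calder\'on--Zygmund operator.

As a consequence, the usual Daubechies-type frame condition for $L^2$ already implies bijectivity on $H^1$, $L^p$ and $\BMO$. No smallness of Calder\'on--Zygmund constants is needed. For the Mexican hat we obtain expansions in $H^p(\R)$ in the optimal range $p>1/3$.
\end{abstract}
\maketitle

\section{\bf Introduction}
\label{intro}

The Mexican hat
\[
\psi(x)=(1-x^2)e^{-x^2/2}
\]
has long been the test case for non-orthogonal wavelet expansions. The functions $2^{j/2}\psi(2^jx-k)$ form a frame for $L^2$, as Daubechies \cite[\S3.3]{D92} proved by comparing the overlaps between translates of $\widehat\psi$ with the Calder\'on sum $\sum_j|\widehat\psi(2^j\xi)|^2$. Meyer \cite[p.~137]{M92} asked whether they span $L^p$. The frame property alone cannot decide such a question. Examples of Tchamitchian and Lemari\'e \cite[Ch.~4]{M92}, and of Tao (reported in \cite{BL13}), show that a smooth, well localized wavelet can have a frame operator that is bijective on $L^2$ and not on $L^p$.

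Bui and Laugesen answered Meyer's question in \cite{BL11a,BL11b}. In \cite[Theorem~1.1]{BL13} they went on to give a sufficient condition for bijectivity of the frame operator on $H^1(\R)$, $L^p(\R)$ and $\BMO(\R)$. Their condition puts the operator within distance $1$ of the identity, through a combination of an $L^2$ norm and Calder\'on--Zygmund constants. Pairing the Mexican hat with a specially built analyzer, they deduced series expansions in those spaces. They left open higher dimensions and $p<1$. Hur and Lim \cite{HL23} extended the method to $H^p(\R)$, and reached $p>1/2$ for the Mexican hat.

This paper replaces those sufficient conditions by one that is necessary and sufficient, for every $0<p\leq\infty$ and in every dimension (Theorem~\ref{exact}). The criterion says that loss of integrability or smoothness, for $L^2$ solutions with band-limited data, is the only obstruction. Spatial decay of the inverse comes for free. Since decay in space is what costs derivatives in frequency, we arrive at a computable test containing no derivatives (Theorem~\ref{computable}). When the analyzer equals the synthesizer and $p \geq 1$, it is simply the known $L^2$ frame test.

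\subsection*{Wavelet definitions}
Fix a dimension $d\geq1$, a real dilation factor $A$ with $|A|>1$, and a translation step $B>0$. Put
\[
\psi_{j,k}(x)=|A|^{jd/2}\psi(A^jx-Bk),\qquad j\in\Z,\ k\in\Z^d ,
\]
and similarly for $\phi$. The \emph{frame operator} with synthesizer $\psi$ and analyzer $\phi$ is
\[
Uf=B^d\sum_{j,k}\langle f,\phi_{j,k}\rangle\,\psi_{j,k}.
\]
Its adjoint $U^*$ is the frame operator with $\psi$ and $\phi$ interchanged. To treat all exponents together, write
\[
X^p=\begin{cases}H^p(\Rd),&0<p\leq1,\\ L^p(\Rd),&1<p<\infty,\\ \BMO(\Rd),&p=\infty,\end{cases}
\qquad\qquad s=d\max\Big\{\frac1p-1,0\Big\}.
\]
Let $C^t$, $t>0$, be the H\"older--Zygmund space of bounded functions.

\begin{defn}\rm
The pair $(\psi,\phi)$ is \emph{$p$-regular} if for some $\eps_0>0$ the weight $w(x)=(1+|x|^2)^{(d+s+\eps_0)/2}$ satisfies $w\psi\in C^{\eps_0}$ and $w\phi\in C^{s+\eps_0}$, and if $\int\phi\,dx=0$ and $\int x^\nu\psi\,dx=0$ for all multi-indices with $|\nu|\leq s$.
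\end{defn}

These are the standard molecular assumptions, and they make $U$ bounded on $X^p$. (On $\BMO$ we define $U$ as the adjoint of $U^*:H^1\to H^1$.) For $p\geq1$ they ask only for mean value zero, some H\"older continuity, and decay of order greater than $d$. Thus they are weaker than the assumptions of \cite{BL13}, which force $\psi,\phi,\psi',\phi'$ to be $O((1+|x|)^{-3})$. A $p$-regular pair is regular for all larger exponents, and for slightly smaller ones.

\subsection*{Main results}
Let $\PW$ be the space of $g\in L^2$ whose Fourier transform is supported in the annulus $1\leq|\xi|\leq|A|$.

\begin{theorem}[Exact criterion for bijectivity]\label{exact}
Let $0<p\leq\infty$ and assume $(\psi,\phi)$ is $p$-regular. Then $U$ is bijective on $X^p$ if and only if it is bijective on $L^2$ and every $g\in\PW$ satisfies
\begin{equation}\label{criterion}
\begin{aligned}
(U^*)^{-1}g&\in\textstyle\bigcup_{t>s}C^t &&\text{when }0<p\leq1,\\
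(U^*)^{-1}g&\in L^{p'} &&\text{when }1<p\leq2,\\
U^{-1}g&\in L^p &&\text{when }2\leq p<\infty,\\
U^{-1}g&\in\textstyle\bigcup_{t>0}C^t &&\text{when }p=\infty.
\end{aligned}
\end{equation}
In that case the inverses on $X^p$ and $L^2$ agree on $X^p\cap L^2$, and $U$ is bijective on $X^q$ for all $q$ in a neighborhood of the closed interval with endpoints $p$ and $2$.
\end{theorem}

Wiener's lemma fails for Calder\'on--Zygmund operators on $L^2$, by the examples mentioned above. The next theorem shows that it is restored precisely by the conclusion of Bui and Laugesen's theorem. Almost diagonality is defined in Section~\ref{definitions}.

\begin{theorem}[Wiener's lemma]\label{wiener}
Let $0<p\leq1$ and assume $(\psi,\phi)$ is $p$-regular. Then $U$ is bijective on both $H^p$ and $\BMO$ if and only if it is bijective on $L^2$ and its inverse $V$ is $p$-almost diagonal. For $p=1$, the last property means that $V$ is a Calder\'on--Zygmund operator, with some H\"older exponent, such that $V1=V^*1=0$.
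\end{theorem}

Next comes the computable test. For $\lambda$ in the countable set $\bigcup_jA^jB^{-1}\Z^d$, define
\[
m_\lambda(\xi)=\sum_{j\,:\,\lambda\in A^jB^{-1}\Z^d}\widehat\psi\big(A^{-j}(\xi+\lambda)\big)\,\overline{\widehat\phi(A^{-j}\xi)} .
\]
Then $m=m_0$ is the Calder\'on sum. Measure the other terms by
\[
\Gamma_t(\psi,\phi)=\esssup_\xi\frac1{|m(\xi)|}\sum_{\lambda\neq0}|m_\lambda(\xi)|\Big(\frac{|\xi+\lambda|}{|\xi|}\Big)^{t}.
\]
In examples one may discard the cancellations inside $m_\lambda$ and use
\begin{equation}\label{crude}
\Gamma_t(\psi,\phi)\leq\esssup_\xi\frac1{|m(\xi)|}\sum_{j\in\Z}\sum_{l\neq0}\big|\widehat\psi(A^j\xi+l/B)\,\widehat\phi(A^j\xi)\big|\Big(\frac{|A^j\xi+l/B|}{|A^j\xi|}\Big)^{t}.
\end{equation}
Let
\[
\Delta_p=\begin{cases}\Gamma_s(\phi,\psi),&0<p\leq1,\\ \Gamma_0(\psi,\phi)^{1-1/p}\,\Gamma_0(\phi,\psi)^{1/p},&1<p<\infty,\\ \Gamma_0(\psi,\phi),&p=\infty.\end{cases}
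\]

\begin{theorem}[Computable criterion]\label{computable}
Let $0<p\leq\infty$. Assume $(\psi,\phi)$ is $p$-regular and $m(\xi)\neq0$ for all $\xi\neq0$. If $\Delta_2<1$ and $\Delta_p<1$, then $U$ is bijective on $X^p$.

In particular, if $(\psi,\psi)$ is $1$-regular and satisfies the $L^2$ frame condition
\begin{equation}\label{daub}
\inf_{\xi\neq0}\Big(m(\xi)-\sum_{\lambda\neq0}|m_\lambda(\xi)|\Big)>0,
\end{equation}
then its frame operator is bijective on $H^1$, on $L^p$ for $1<p<\infty$, and on $\BMO$, and the inverse is a Calder\'on--Zygmund operator.
\end{theorem}

Condition \eqref{daub} follows from the frame condition of Casazza and Christensen \cite{CC01}, and for real $\psi$ from that of Daubechies \cite[\S3.3]{D92}. The grouping of terms by $\lambda$ goes back to Tchamitchian; see \cite{D92} and Lemvig and van Velthoven \cite{LV20}. For each $p\neq2$, the constant $1$ in the hypothesis $\Delta_p<1$ is best possible (Proposition~\ref{sharp}).

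\begin{corollary}[Wavelet expansions]\label{expansions}
If $(\psi,\phi)$ is $p$-regular and $U$ is bijective on $X^p$, then each $f\in X^p$ equals $B^d\sum_{j,k}\langle U^{-1}f,\phi_{j,k}\rangle\psi_{j,k}$. The series converges unconditionally, in $X^p$ when $p<\infty$ and weak-$*$ when $p=\infty$.
\end{corollary}

Section~\ref{mexican} applies these results to the Mexican hat with $A=2$ and $B\leq1$, using estimates that can be checked by hand. Expansions exist in $H^p(\R)$ for all $p>1/3$, which is the whole range in which $\psi\in H^p$. Moreover the Mexican hat's own frame operator, with $\phi=\psi$, is bijective on $X^p$ for $0.334\leq p\leq\infty$. We do not determine whether that particular operator is bijective for $1/3<p<0.334$. Nor do we treat anisotropic dilations.

\subsection*{Relevant literature}
The closest works are \cite{BL13} and \cite{HL23}. Their numerical hypotheses differ in kind from those of Theorem~\ref{computable}, and we do not claim that either implies the other; both are ways of securing \eqref{criterion}. Daubechies-type estimates for the frame operator in frequency-side Lebesgue norms are due to Bui and Laugesen \cite{BL11a}, who deduced completeness from them. We use the same idea, and Theorem~\ref{exact} upgrades the conclusion to bijectivity. Romero, van Velthoven and Voigtlaender \cite{RVV19} gave a Daubechies-type criterion for Besov-type spaces, involving derivatives of $\widehat\psi$. For sufficiently dense sampling, invertibility and localization of dual frames were proved in \cite{GHHLWW02,RVV20}.

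We work with the almost diagonal matrices of Frazier and Jawerth \cite{FJ90} and Lemari\'e (see \cite[Ch.~8]{MC97}). Several devices are borrowed from elsewhere. Conjugation by slowly varying weights comes from Combes and Thomas \cite{CT73}. Commutators are the basic tool in the Wiener lemmas of Jaffard \cite{J90} and Sj\"ostrand \cite{S95}, which concern index sets of polynomial growth and so do not apply to dyadic cubes. The passage from summability to exponential decay follows the pattern of Datko's theorem \cite{Da72}. Finally, Theorem~\ref{exact} is analogous to Shen's characterization \cite{Sh05} of $L^p$ bounds for Riesz transforms by the regularity of solutions.

\section{\bf Definitions}
\label{definitions}

The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$. We write $H^p=L^p$ when $1<p<\infty$, and $\cM$ for the Hardy--Littlewood maximal operator. The notation $a\lesssim b$ means $a\leq Cb$.

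\subsection*{Cubes}
The letters $I,J,P,Q,R$ denote dyadic cubes. The cube $R$ has center $x_R$ and side $\ell_R$, and its \emph{level} is $j$ if $\ell_R=2^{-j}$. Define
\[
D(P,R)=|x_P-x_R|+\ell_P+\ell_R,\qquad \Box_Q=\{R:\ell_R\leq\ell_Q,\ R\subset3Q\}.
\]
The function $D$ satisfies the triangle inequality. The boxes $\Box_Q$ increase with $Q$, and they exhaust all cubes as $Q$ runs through the ancestors of a fixed cube.

\subsection*{Sequence norms}
Fix a Meyer wavelet basis, with $2^d-1$ wavelets per cube, and let $\theta_R$ stand for any wavelet attached to $R$. We identify a function $f$ with its coefficients $f_R\in\C^{2^d-1}$. Operators become matrices with blocks indexed by pairs of cubes. Functions of the cube, such as $1_{\Box_Q}$, act by multiplication, and $\Pi_j$ is the projection onto level $j$. Call $f$ \emph{finite} if it has finitely many nonzero coefficients.

For $0<p<\infty$ this identification carries $H^p$ isomorphically onto the space of sequences for which
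\[
\norm f_{H^p}=\Big\lVert\Big(\sum_R|f_R|^2\,|R|^{-1}1_R\Big)^{1/2}\Big\rVert_{L^p}
\]
is finite \cite[Ch.~7]{FJW91}. We use this quasi-norm. Its power $\min\{1,p\}$ is subadditive. Put also
\[
\norm f_{q,t}=\Big(\sum_R\big(\ell_R^t|f_R|\big)^q\Big)^{1/q},\qquad [f]_t=\sup_R\ell_R^{-d/2-t}|f_R| .
\]
On $L^2$, the quantity $[f]_t$ is equivalent to the homogeneous Besov seminorm of $\dot B^t_{\infty,\infty}$. If $t>0$, then a function $f\in L^2$ belongs to $C^t$ exactly when $[f]_t<\infty$; see \cite[Ch.~6]{M92}.

Two exponents occur throughout:
\[
\alpha=\frac dp-\frac d2,\qquad\gamma=\frac d2+s=\max\Big\{\alpha,\frac d2\Big\}.
\]
For $p\leq2$ and every cube $P$ we have
\begin{equation}\label{sandwich}
\ell_P^\alpha|f_P|\leq\norm f_{H^p}\leq\norm f_{p,\alpha}.
\end{equation}
The second inequality is an equality if $f$ lives on one level.

\subsection*{Almost diagonal operators}
A matrix $U=(u_{PR})$ is \emph{$p$-almost diagonal}, with exponent $\eps\in(0,1]$, if
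\begin{equation}\label{ad}
|u_{PR}|\leq C\Big(\frac{\ell_P}{D(P,R)}\Big)^{d/2+\eps}\Big(\frac{\ell_R}{D(P,R)}\Big)^{\gamma+\eps}.
\end{equation}
Such a matrix is bounded on $L^2$ and on $H^p$, with norm at most a constant times $C$, and the product of two such matrices is again $p$-almost diagonal \cite[Theorems~3.3 and~9.1]{FJ90}. The $1$-almost diagonal operators are exactly the Calder\'on--Zygmund operators with $U1=U^*1=0$; see \cite[Ch.~8]{MC97}.

\section{\bf Inverses of almost diagonal operators}
\label{inverses}

In this section $0<p<2$, and $U$ is any matrix that satisfies \eqref{ad} and is bijective on $L^2$. Write $V=(v_{PR})$ for its inverse. For $\sigma\geq0$, consider the testing condition
\[
\ell_P^{\alpha+\sigma}|(Vf)_P|\lesssim\norm f_{p,\alpha+\sigma}\qquad\text{for all cubes $P$ and all finite $f$.}\tag{$T_\sigma$}
\]
It controls just one coefficient of $Vf$ at a time.

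\begin{proposition}\label{testing}
The following are equivalent.

(a) $U$ is bijective on $H^p$, and its inverse agrees with $V$ on $H^p\cap L^2$.

(b) $(T_\sigma)$ holds for some $\sigma\in(0,\eps)$.

\noindent If $1<p<2$, they are also equivalent to $(T_0)$.
\end{proposition}

\begin{proposition}\label{inverse-ad}
Let $p\leq1$. If (a) holds for $U$ on $H^p$ and for $U^*$ on $H^1$, then $V$ is $p$-almost diagonal.
\end{proposition}

The proofs come at the end of the section, after three lemmas. Write $(W_tf)_R=\ell_R^tf_R$.

\begin{lemma}[``Inverses tolerate small weights'']\label{weights}
Let $X$ be $L^2$ or $H^p$, and suppose $U$ is bijective on $X$. There is $\delta\in(0,\eps/2)$ such that $\norm{W_tU^{-1}f}_X\lesssim\norm{W_tf}_X$ for all $f\in X$ and $|t|\leq\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{weights}]
Let $w(R)=\big(\min\{\max\{\ell_R,1/N\},N\}\big)^t$, where $N\geq1$ and $|t|\leq\eps/2$. Both $\ell_P/\ell_R$ and its reciprocal are at most $D(P,R)^2/(\ell_P\ell_R)$. By convexity of the exponential,
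\[
\Big|\frac{w(P)}{w(R)}-1\Big|\leq\frac{2|t|}\eps\Big(\frac{D(P,R)^2}{\ell_P\ell_R}\Big)^{\eps/2}.
\]
So $wUw^{-1}-U$ satisfies \eqref{ad} with exponent $\eps/2$ and constant $O(|t|)$. For small $|t|$, a Neumann series bounds $wU^{-1}w^{-1}$ on $X$ independently of $N$. Thus $\norm{wU^{-1}f}_X\lesssim\norm{wf}_X$. Let $N\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

From now on, $\delta$ is the number given by the lemma for $X=L^2$. Thus $V$ is bounded for the norm $\norm\cdot_{2,-\delta}$.

Fix a Lipschitz function $\chi_0:\Rd\to[0,1]$ that equals $1$ on $[-1,1]^d$ and vanishes outside $(-3/2,3/2)^d$. Given $Q$, let
\[
\chi(R)=\begin{cases}\chi_0\big((x_R-x_Q)/\ell_Q\big),&\ell_R\leq\ell_Q,\\0,&\ell_R>\ell_Q,\end{cases}
\qquad\qquad K=U\chi-\chi U.
\]
Then $\chi=1$ on the subcubes of $Q$, and $\chi=0$ outside $\Box_Q$. For large $L$ let
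\[
\cF=\{R:\ell_R\geq\ell_Q/L,\ D(R,Q)\leq L\ell_Q\}.
\]
The cardinality of $\cF$ is bounded in terms of $L$ and $d$.

\begin{lemma}[``The commutator lives near $Q$'']\label{commutator}
In the operator norm associated with $\norm\cdot_{2,-\delta}$, and uniformly in $Q$,
\[
\norm{K1_{\cF^c}}\lesssim L^{-\eps/4},\qquad\norm{K1_{\Box_I}}\lesssim(\ell_I/\ell_Q)^{\gamma+\eps+\delta}\quad\text{for }I\subset Q.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{commutator}]
By scaling, take $\ell_Q=1$. Write $D=D(P,R)$ and $\Theta=\ell_P\ell_R/D^2$. The entries $K_{PR}=u_{PR}(\chi(R)-\chi(P))$ satisfy
\[
|K_{PR}|\lesssim\Theta^{d/2+\eps}\min\{1,D\},
\]
so $K$ is bounded by Lemma~\ref{sums}(ii).

Suppose $R\notin\cF$ and $K_{PR}\neq0$. If $\ell_R<1/L$, then $\Theta D<1/L$. If $D(R,Q)>L$, then $R\notin\Box_Q$, so $P\in\Box_Q$ and $\Theta\leq\ell_P/D\lesssim1/L$. In either case $\min\{\Theta,D\}\lesssim L^{-1/2}$, and hence $|K_{PR}|\lesssim L^{-\eps/4}\Theta^{d/2+\eps/2}$. The first estimate follows from Lemma~\ref{sums}(ii), since $\delta<\eps/2$.

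For the second we may suppose $\ell_I\leq1/4$. If $R\in\Box_I$, then $x_R\in\frac32Q$ and $\chi(R)=1$. So $K_{PR}\neq0$ forces $\ell_P>1$ or $x_P\notin2Q$. Then $D\geq1/4$, and so $D\gtrsim D(P,Q)$. The squared Hilbert--Schmidt norm of $K1_{\Box_I}$ is therefore at most a constant times
\[
\sum_{R\in\Box_I}\ell_R^{2(\gamma+\eps+\delta)}\ \sum_P\frac{\ell_P^{d+2\eps-2\delta}}{D(P,Q)^{d+2\gamma+4\eps}}\lesssim\ell_I^{2(\gamma+\eps+\delta)},
\]
by Lemma~\ref{sums}(i).
\end{proof}

Next we decompose $Vf$. For finite $f$, let $f^I$ be the restriction of $f$ to the cubes $R\subset I$, including $I$ itself. With $J$ running over the children of $I$, define
\begin{equation}\label{pieces}
a^I=1_{\Box_I}Vf^I-\sum_J1_{\Box_J}Vf^J=1_{\Box_I}V(1_{\{I\}}f)+\sum_J1_{\Box_I\setminus\Box_J}Vf^J .
\end{equation}
Then $a^I$ is supported in $\Box_I$, and telescoping gives
\begin{equation}\label{telescope}
1_{\Box_Q}Vf^Q=\sum_{I\subset Q}a^I,\qquad\qquad Vf=\sum_Ia^I .
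\end{equation}
The last sum is finite in each coordinate. Indeed, by linearity it suffices to take $f$ supported on one cube, and then the $a^I$ are the restrictions of $Vf$ to the sets of a partition.

\begin{lemma}[``Testing implies localization'']\label{local}
Assume $(T_\sigma)$ with $0\leq\sigma<\eps$, and let $\beta=\alpha+\sigma$. For all cubes $Q$ and finite $f$,
\[
\norm{1_{\Box_Q^c}Vf^Q}_{2,-\delta}+\norm{a^Q}_{2,-\delta}\lesssim\ell_Q^{-\delta-\beta}\norm{f^Q}_{p,\beta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $\Lambda_n$ be the least number $\geq1$ such that
\[
\norm{1_{\Box_Q^c}Vf}_{2,-\delta}\leq\Lambda_n\,\ell_Q^{-\delta-\beta}\norm f_{p,\beta}
\]
for every $Q$ and every $f$ supported on the cubes $R\subset Q$ with $\ell_R\geq2^{-n}\ell_Q$. It is finite by Lemma~\ref{weights}, because $\norm f_{2,-\delta}\leq(2^{-n}\ell_Q)^{-\delta-\beta}\norm f_{p,\beta}$. For such $f$, formula \eqref{pieces} gives
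\begin{equation}\label{piecebound}
\norm{a^I}_{2,-\delta}\lesssim\Lambda_n\,\ell_I^{-\delta-\beta}\norm{f^I}_{p,\beta},\qquad I\subset Q.
\end{equation}
So it is enough to bound $\Lambda_n$ independently of $n$.

Take such an $f$, normalized by $\ell_Q^{-\delta-\beta}\norm f_{p,\beta}=1$, and put $h=Vf$. Since $\chi f=f$, we have $U(1-\chi)h=-Kh$. Hence by Lemma~\ref{weights},
\[
\norm{1_{\Box_Q^c}h}_{2,-\delta}\leq\norm{(1-\chi)h}_{2,-\delta}\lesssim\norm{Kh}_{2,-\delta}.
\]
By \eqref{telescope},
\[
Kh=K1_\cF h+K1_{\cF^c}1_{\Box_Q^c}h+\sum_{I\subset Q}K1_{\cF^c}a^I .
\]
The first term has norm at most $C_L$, by $(T_\sigma)$ applied to each cube of $\cF$. The second has norm $\lesssim L^{-\eps/4}\Lambda_n$, by Lemma~\ref{commutator}. For the third, note that
\[
\sum_{I\subset Q,\ \ell_I=2^{-k}\ell_Q}\norm{f^I}_{p,\beta}\leq2^{k(\gamma-\alpha)}\norm f_{p,\beta}.
\]
This is H\"older's inequality when $p>1$, since then $\gamma-\alpha=d/p'$. When $p\leq1$ it holds because $p$-th powers are subadditive and $\gamma=\alpha$. By \eqref{piecebound} and both parts of Lemma~\ref{commutator}, the third term has norm
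\[
\lesssim\Lambda_n\sum_{k\geq0}\min\big\{L^{-\eps/4},2^{-k(\gamma+\eps+\delta)}\big\}\,2^{k(\gamma+\sigma+\delta)} .
\]
As $\sigma<\eps$, this sum tends to $0$ when $L\to\infty$. Thus for a large $L$ that does not depend on $n$, we have $\Lambda_n\leq C_L'+\frac12\Lambda_n$. The lemma follows.
\end{proof}

\subsection*{Proof of Proposition~\ref{testing}}
That (a) implies (b) is immediate from Lemma~\ref{weights} with $X=H^p$ and \eqref{sandwich}. Likewise (a) implies $(T_0)$.

Now assume $(T_\sigma)$ with $0\leq\sigma<\eps$, and let $f$ be finite. For $i\geq0$, let $a^{I,i}$ be the part of $a^I$ on cubes of side $2^{-i}\ell_I$. Lemma~\ref{local} gives
\begin{equation}\label{layers}
\norm{a^{I,i}}_{L^2}\lesssim2^{-i\delta}\lambda_I,\qquad\text{where }\lambda_I=\ell_I^{-\beta}\norm{f^I}_{p,\beta}.
\end{equation}
For fixed $i$, each cube lies in the support of at most $3^d$ of the sequences $a^{I,i}$.

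\smallskip Step 1. We prove that (b) implies (a). Let $G=\sum_I\lambda_I^2|I|^{-1}1_I$. The function $\sum_R|a^{I,i}_R|^2|R|^{-1}1_R$ is supported in $3I$ and has integral $\lesssim2^{-2i\delta}\lambda_I^2$. Lemma~\ref{concave} with $r=p/2$ yields $\norm{\sum_Ia^{I,i}}_{H^p}\lesssim2^{-i\delta}\norm{G^{1/2}}_{L^p}$. Summing over $i$, we get
\[
\norm{Vf}_{H^p}\lesssim\norm{G^{1/2}}_{L^p}.
\]

Let $F_j=\sum_{\ell_R=2^{-j}}|f_R||R|^{-1/2}1_R$, and define $b<p$ by $d/b-d/p=\sigma/2$. Here we use $\sigma>0$. If $I$ has level $j$ and $x\in I$, then
\[
\big(|I|^{-1/2}\lambda_I\big)^p=\sum_{n\geq0}2^{-n\sigma p}\frac1{|I|}\int_IF_{j+n}^p\leq\sum_{n\geq0}2^{-n\sigma p/2}\Big(\frac1{|I|}\int_IF_{j+n}^b\Big)^{p/b},
\]
because $F_{j+n}$ is constant on each of $2^{nd}$ equal subcubes of $I$. Hence
\[
|I|^{-1}\lambda_I^2\lesssim\sum_{n\geq0}2^{-n\sigma/2}\big(\cM(F_{j+n}^b)(x)\big)^{2/b},
\]
and so $G\lesssim\sum_j(\cM(F_j^b))^{2/b}$. The Fefferman--Stein vector-valued maximal inequality \cite{FS71}, with exponents $p/b>1$ and $2/b>1$, now gives $\norm{G^{1/2}}_{L^p}\lesssim\norm f_{H^p}$.

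Thus $V$ extends from finite sequences to a bounded operator on $H^p$. The extension agrees with $V$ on $H^p\cap L^2$, since truncations converge in both spaces. It inverts $U$ on that dense subspace, and hence on $H^p$.

\smallskip Step 2. Let $1<p<2$ and $q=p'$. We prove that $(T_0)$ implies (b). By H\"older's inequality and \eqref{layers} with $\sigma=0$,
\[
\norm{a^{I,i}}_{p,\alpha}\lesssim\ell_I^\alpha\norm{a^{I,i}}_{L^2}\lesssim2^{-i\delta}\norm{f^I}_{p,\alpha}.
\]
Since $\Pi_jVf=\sum_{i\geq0}\sum_{\ell_I=2^{i-j}}a^{I,i}$, bounded overlap gives $\norm{\Pi_jVf}_{p,\alpha}\lesssim\norm f_{p,\alpha}$. By duality,
\begin{equation}\label{onelevel}
\norm{V^*\Pi_jg}_{q,-\alpha}\lesssim\norm{\Pi_jg}_{q,-\alpha},\qquad g\in L^2,\ j\in\Z.
\end{equation}

Fix $P$, of level $j_0$. Let $h=\ell_P^\alpha V^*\theta_P$ and $b_k=\norm{\Pi_{j_0+k}h}_{q,-\alpha}^q$. Then $\sum_kb_k\lesssim1$ by \eqref{onelevel}. For $n\geq1$ the projection $\Pi=\sum_{j\geq j_0+n}\Pi_j$ annihilates $U^*h$, and so
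\[
\Pi h=\sum_jV^*\Pi_j(U^*\Pi-\Pi U^*)h .
\]
The commutator only links levels on opposite sides of the cut. By \eqref{onelevel}, Lemma~\ref{sums}(iii) and H\"older's inequality,
\[
\sum_{k\geq n}b_k\lesssim\Big(\sum_k2^{-\eps|k-n|}b_k^{1/q}\Big)^q\lesssim\sum_k2^{-\eps|k-n|}b_k .
\]
Multiply by $\nu2^{\nu n}$, where $0<\nu\leq\eps/2$, and sum over $1\leq n\leq N$. With $w_k=2^{\nu\min\{\max\{k,0\},N\}}$, we find
\[
\sum_k(w_k-1)b_k\leq C\nu\sum_kw_kb_k,
\]
where $C$ is independent of $\nu$, $N$ and $P$. Choose $\nu$ with $C\nu\leq1/2$, and let $N\to\infty$. Then $\sum_k2^{\nu k}b_k\lesssim1$. With $\sigma=\nu/q$, this says $\norm{V^*\theta_P}_{q,-\alpha-\sigma}\lesssim\ell_P^{-\alpha-\sigma}$, which is the dual form of $(T_\sigma)$. \qed

\subsection*{Proof of Proposition~\ref{inverse-ad}}
Since $p\leq1$ we have $\alpha=\gamma$. By Proposition~\ref{testing} and Lemma~\ref{local}, if $Q\supset R$ has parent $Q'$, then the part of $V\theta_R$ in $\Box_{Q'}\setminus\Box_Q$ has $L^2$ norm $\lesssim(\ell_R/\ell_Q)^{\gamma+\sigma}$. Sum over $Q$, and argue likewise for $V^*$. For some $\nu\in(0,\eps)$, the exponents $b=\gamma+\nu$ and $c=d/2+\nu$ then satisfy
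\begin{equation}\label{molecules}
\sum_JD(J,R)^{2b}|v_{JR}|^2\lesssim\ell_R^{2b},\qquad\sum_ID(I,P)^{2c}|v_{PI}|^2\lesssim\ell_P^{2c}.
\end{equation}

Fix $P$ and $R$, and choose the unit of length so that $D(P,R)=1$. We must show $|v_{PR}|\lesssim\ell_P^c\ell_R^b$. If $\ell_R>1/4$, this follows from \eqref{molecules}. Otherwise the set $\mathcal E=\{J:D(J,R)\leq1/2\}$ contains $R$ and not $P$. Put $Z=1_{\mathcal E}U-U1_{\mathcal E}$. Then $VZV=V1_{\mathcal E}-1_{\mathcal E}V$ has $(P,R)$ entry $v_{PR}$. By \eqref{molecules}, it suffices to bound the matrix
\[
D(I,P)^{-c}\,Z_{IJ}\,D(J,R)^{-b}
\]
on $L^2$, uniformly in $P$ and $R$.

The entries with $D(I,P)>1/4$ and $D(J,R)>1/4$ are $\lesssim|u_{IJ}|$, and so form a bounded matrix. Consider any other nonzero entry. Exactly one of $I,J$ lies in $\mathcal E$, so the triangle inequality gives $D(I,J)\geq1/4$. It follows that $D(I,J)\gtrsim1+D(I,P)+D(J,R)$. By \eqref{ad}, the entry is at most a constant times
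\[
\frac{\ell_I^{d/2+\eps}}{D(I,P)^c\,(1+D(I,P))^{d/2+\eps}}\cdot\frac{\ell_J^{\gamma+\eps}}{D(J,R)^b\,(1+D(J,R))^{\gamma+\eps}} .
\]
Each factor is uniformly square summable by Lemma~\ref{sums}(i), since $0<c<d/2+\eps$ and $0<b<\gamma+\eps$. So these entries have bounded Hilbert--Schmidt norm. \qed

\section{\bf Wavelet frame operators are almost diagonal and almost periodic}
\label{frames}

Now $U$ is the frame operator of a $p$-regular pair, with $p<\infty$. To apply Section~\ref{inverses} in both directions, we need to know that bijectivity on $H^p$ forces bijectivity on $L^2$. This will follow from the symmetries of $U$: it commutes with the dilation $f\mapsto f(A\,\cdot)$, and it nearly commutes with many translations $\tau_yf=f(\cdot-y)$.

\subsection{Almost diagonality}
Given a sequence $z=(z_j)_{j\in\Z}$ in $[-B/2,B/2]^d$, let $U_z$ be the frame operator in which the argument $A^jx-Bk$ is replaced by $A^jx-Bk+z_j$, for both $\psi$ and $\phi$.

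\begin{lemma}[Matrix of the frame operator]\label{frame-ad}
The operators $U_z$ are $p$-almost diagonal, uniformly in $z$. For $f\in H^p$ the series $U_zf$ converges unconditionally in $H^p$, and $U_zf\to Uf$ in $H^p$ as $z\to0$ coordinatewise.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{frame-ad}]
Assign to $(j,k)$ the dyadic cube $Q$ containing $A^{-j}Bk$ with $\ell_Q\leq|A|^{-j}<2\ell_Q$. This map is boundedly many-to-one, so after splitting $U_z$ into finitely many parts we may suppose it injective. By $p$-regularity, the shifted functions $\psi_{j,k}$ and $\phi_{j,k}$ are uniform multiples of the synthesis and analysis molecules for $H^p=\dot F^{0,2}_p$ in \cite[\S3]{FJ90}. By \cite[Appendix~B]{FJ90}, the matrices $\langle\psi_{j,k},\theta_P\rangle$ and $\langle\theta_R,\phi_{j,k}\rangle$, indexed by $(P,Q)$ and $(Q,R)$ respectively, satisfy \eqref{ad} uniformly in $z$. Hence so does their product. Both factors are bounded on $H^p$, where truncations converge unconditionally, and this gives the convergence of the series.

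The entries of the two factors are continuous in $z$, and have almost diagonal majorants independent of $z$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Bijectivity on $H^p$ implies bijectivity on $L^2$}

\begin{lemma}[Almost periods]\label{periods}
Let $g\in H^p$ and $\eta>0$. Every sufficiently large cube contains a point $y$ with $\norm{U\tau_yg-\tau_yUg}_{H^p}<\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{periods}]
We have $\tau_{-y}U\tau_y=U_z$ with $z_j\equiv A^jy$ modulo $B\Z^d$, and translations are uniformly bounded on $H^p$. By Lemma~\ref{frame-ad}, it suffices that $\pi(y)=(A^jy)_{|j|\leq N}$ lie within distance $\kappa$ of $0$ in the torus $(\Rd/B\Z^d)^{2N+1}$, for suitable $N$ and $\kappa$. The range of $\pi$ has a finite $\kappa$-net $\pi(y_1),\dots,\pi(y_n)$. So for every $x$, one of the points $y=x-y_i$ will do.
\end{proof}

\begin{proposition}\label{toL2}
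If $0<p<2$ and $U$ is bijective on $H^p$, then $U$ is bijective on $L^2$, and the two inverses agree on $H^p\cap L^2$.
\end{proposition}

The idea is to add up many sparse copies of a function at many scales. The $H^p$ norm of the sum then detects the $L^2$ norm of the function.

\begin{proof}[Proof of Proposition~\ref{toL2}]
Choose a radial $\widehat\varphi\in C_c^\infty(\Rd\setminus\{0\})$ with $\sum_j|\widehat\varphi(A^{-j}\xi)|^2=1$. Let $\widehat{\varphi_j}=\widehat\varphi(A^{-j}\cdot)$ and $\cG f=\sum_j|\varphi_j*f|^2$. Put $r=p/2$. Then $\int\cG f=\norm f_{L^2}^2$, and $\int(\cG f)^r$ is comparable to $\norm f_{H^p}^p$ (see \cite[Theorem~7.1]{B07} for general dilations). Also, $\cG$ commutes with translations and with dilation by $A$. The inverse of $U$ on $H^p$ is bounded, so averaging over random signs with the Khintchine--Kahane inequality gives
\begin{equation}\label{MZ}
\int\Big(\sum_\iota\cG g_\iota\Big)^r\lesssim\int\Big(\sum_\iota\cG Ug_\iota\Big)^r
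\end{equation}
for every finite family $g_\iota$ in $H^p$.

Suppose $g\in H^p$ and $f=Ug\in L^2$. We claim $\int\cG g\lesssim\norm f_{L^2}^2$, so that $g\in L^2$. The claim proves the proposition, since it shows that $U$ is bounded below on $L^2$ and maps the dense subspace $H^p\cap L^2$ onto itself.

\smallskip Step 1. Let $G$ be bounded and compactly supported, with $0\leq G\leq\cG g$ and $\mu=\int G>0$. It suffices to prove $\mu\lesssim\norm f_{L^2}^2$. Fix $\Lambda\geq\max\{1,\mu^{-2}\int G^2\}$, and let $\eta>0$. Split $\cG f=F+F'$ into nonnegative parts, with $F$ compactly supported and $\int(F')^r<\eta$.

For large $L\geq1$, Lemma~\ref{periods} gives a set $Y$ consisting of one point from each cube $L(k+[0,1/2]^d)$, $k\in\Z^d$, such that $e_y=U\tau_yg-\tau_yf$ satisfies $\int(\cG e_y)^r<\eta$ for $y\in Y$. We take $L$ so large that the $\tau_yG$ have disjoint supports. Choose an integer $N$ with $\Lambda\leq NL^{-d}\leq2\Lambda$.

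Let $\Omega$ be the ball of volume $1$ about the origin, $Y_n=Y\cap A^n\Omega$, and $G_n(x)=\sum_{y\in Y_n}G(A^nx-y)$. As $n\to\infty$ we have $|A|^{-nd}\#Y_n\to L^{-d}$, and $G_n\to L^{-d}\mu1_\Omega$ weakly in $L^2$. So we can choose $n_1<\dots<n_N$ successively such that
\[
\tfrac12L^{-d}\leq|A|^{-n_id}\#Y_{n_i}\leq2L^{-d},\qquad\int G_{n_i}G_{n_k}\leq3L^{-2d}\mu^2\quad(i\neq k),
\]
and such that $F(A^{n_i}\cdot-y)$ is supported in $2\Omega$ for $y\in Y_{n_i}$. We apply \eqref{MZ} to the functions $g(A^{n_i}\cdot-y)$, for $1\leq i\leq N$ and $y\in Y_{n_i}$.

\smallskip Step 2. The sum $\Sigma=\sum_iG_{n_i}$ satisfies
\[
\int\Sigma\geq\tfrac12\Lambda\mu,\qquad\int\Sigma^2\leq4\Lambda\int G^2+12\Lambda^2\mu^2\leq16\Lambda^2\mu^2 .
\]
By H\"older's inequality, the left side of \eqref{MZ} is at least
\[
\int\Sigma^r\geq\Big(\int\Sigma\Big)^{2-r}\Big(\int\Sigma^2\Big)^{r-1}\gtrsim(\Lambda\mu)^r .
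\]

On the right side use $\cG U\tau_yg\leq2\tau_yF+2\tau_yF'+2\cG e_y$. The terms with $F$ contribute $\lesssim(\Lambda\int F)^r$, by H\"older's inequality on $2\Omega$. The others contribute $\lesssim\Lambda\eta$, by subadditivity of $r$-th powers. Thus
\[
(\Lambda\mu)^r\lesssim\big(\Lambda\norm f_{L^2}^2\big)^r+\Lambda\eta .
\]
Letting $\eta\to0$ proves the claim.
\end{proof}

\section{\bf Proofs of the main results}
\label{mainproofs}

The operator $U$ is bijective on $X^p$, $2<p\leq\infty$, exactly when $U^*$ is bijective on $X^{p'}$. The conditions in Theorems~\ref{exact} and \ref{computable} respect this duality, so we need only consider $p\leq2$. As before, $V$ denotes the $L^2$ inverse.

\subsection*{Proof of Theorem~\ref{exact}}
The equivalence is trivial for $p=2$. Let $p<2$.

\smallskip\emph{Sufficiency.} Cutting in frequency, we write $\theta_P$ as a sum of boundedly many functions $g(A^j\cdot)$, where $g\in\PW$, $|A|^{-j}$ is comparable to $\ell_P$, and $\norm g_{L^2}\leq|A|^{jd/2}$. Note that $V^*$ commutes with dilation by $A$.

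If $p>1$, the closed graph theorem gives $\norm{V^*g}_{L^{p'}}\lesssim\norm g_{L^2}$ on $\PW$. Rescaling yields $\norm{V^*\theta_P}_{L^{p'}}\lesssim\ell_P^{-\alpha}$. Together with \eqref{sandwich}, this gives $(T_0)$.

If $p\leq1$, note that $[h]_{t'}\leq\max\{[h]_t,\norm h_{L^2}\}$ for $0\leq t'\leq t$. Hence the closed, convex, symmetric sets $\{g:[V^*g]_{s+1/n}\leq n\}$ cover $\PW$. By Baire's theorem, $[V^*g]_{s+\sigma}\lesssim\norm g_{L^2}$ on $\PW$ for some $\sigma\in(0,\eps)$. Rescaling yields $[V^*\theta_P]_{s+\sigma}\lesssim\ell_P^{-\alpha-\sigma}$. That is, $|v_{PR}|\lesssim(\ell_R/\ell_P)^{\alpha+\sigma}$. Since $p\leq1$, this gives $(T_\sigma)$.

In both cases Proposition~\ref{testing} shows that $U$ is bijective on $H^p$.

\smallskip\emph{Necessity.} By Proposition~\ref{toL2}, $V$ exists and agrees with the $H^p$ inverse. If $p>1$, then $V^*$ preserves $L^2\cap L^{p'}$, which contains $\PW$.

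If $p\leq1$, Lemma~\ref{weights} gives $\norm{W_\sigma V\theta_R}_{H^p}\lesssim\ell_R^{\alpha+\sigma}$ for some $\sigma>0$. Hence $\sum_{\ell_P=2^{-j}}|v_{PR}|\leq C_j\ell_R^{\alpha+\sigma}$ for each $j$. A function $g\in\PW$ has bounded coefficients, living on finitely many levels. So $|\langle V\theta_R,g\rangle|\lesssim\ell_R^{\alpha+\sigma}$, which means $V^*g\in C^{s+\sigma}$.

\smallskip\emph{Other exponents.} Condition \eqref{criterion} passes from $p$ to every exponent between $p$ and $2$, because $V^*g\in L^2$. It remains to go slightly below $p$. By Lemma~\ref{weights} and \eqref{sandwich}, the inequality $(T_\sigma)$ holds with some $\sigma\in(0,\eps/2)$, even when $p=2$. If $q<p$, it remains true with $\norm f_{q,\alpha+\sigma}$ on the right. This is the testing condition for $q$, with $\sigma$ replaced by $\sigma-(d/q-d/p)$. For $q$ near $p$ that number is positive, and $U$ is $q$-almost diagonal with exponent $\eps/2$. So Proposition~\ref{testing} applies. The same argument for $U^*$ at the exponent $2$ covers exponents slightly above $2$. \qed

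\subsection*{Proof of Theorem~\ref{wiener}}
If $U$ is bijective on $H^p$ and $\BMO$, apply Proposition~\ref{toL2} to $U$ and $U^*$, and then Proposition~\ref{inverse-ad}. Conversely, if $V$ is $p$-almost diagonal, then $V$ is bounded on $H^p$ and $V^*$ is bounded on $H^1$. They invert $U$ and $U^*$ there, by density. \qed

\subsection*{Proof of Theorem~\ref{computable}}
We verify the conditions of Theorem~\ref{exact}.

\smallskip Step 1. For small $\kappa>0$ we have $\int|x|^\kappa|\psi|<\infty$ and $\norm{\tau_y\psi-\psi}_{L^1}\lesssim|y|^\kappa$. Since $\int\psi=0$, it follows that $|\widehat\psi(\xi)|\lesssim\min\{|\xi|,|\xi|^{-1}\}^\kappa$, and the same holds for $\widehat\phi$. It also follows that if $\widehat\varphi\in C_c^\infty(\Rd\setminus\{0\})$, then $\widehat\varphi\,\widehat\psi(A^{-j}\cdot)$ is the Fourier transform of a function with $L^1$ norm $\lesssim|A|^{-\kappa|j|}$. Summing over $j$ and using $\phi\in L^1$, we see that $\widehat\varphi\,m$ is the Fourier transform of an $L^1$ function.

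In particular $m$ is continuous away from $0$. As $m(A\xi)=m(\xi)\neq0$, the function $|m|$ is bounded above and below. By the classical Wiener lemma, $\widehat\varphi/\overline m$ is also the Fourier transform of an $L^1$ function. By dilation invariance, the multiplier $1/\overline m$ is therefore bounded on each space $\dot B^t_{\infty,\infty}$, that is, for each seminorm $[\,\cdot\,]_t$.

\smallskip Step 2. Suppose $\widehat f$ and $\widehat g$ are bounded and supported in a compact set $\Omega$ not containing $0$. Parseval's identity for Fourier series gives
\[
\langle Uf,g\rangle=\sum_j\sum_{\lambda\in A^jB^{-1}\Z^d}\int\widehat\psi\big(A^{-j}(\xi+\lambda)\big)\overline{\widehat\phi(A^{-j}\xi)}\,\widehat f(\xi)\,\overline{\widehat g(\xi+\lambda)}\,d\xi .
\]
For each $j$ there are $O(1+|A|^{-jd})$ nonzero terms, each $\lesssim\int_\Omega(|\widehat\psi|^2+|\widehat\phi|^2)(A^{-j}\xi)\,d\xi$. So the series converges absolutely, and we may group it by $\lambda$. Let $m_\lambda^*$ be the function $m_\lambda$ with $\psi$ and $\phi$ interchanged, and define
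\[
Eh(\xi)=\frac1{\overline{m(\xi)}}\sum_{\lambda\neq0}m_\lambda^*(\xi-\lambda)\,h(\xi-\lambda).
\]
By a change of variable, $E$ has norm at most $\Gamma_t(\phi,\psi)$ on $L^1(|m||\xi|^t\,d\xi)$. Since $m_\lambda^*(\xi-\lambda)=\overline{m_{-\lambda}(\xi)}$, it has norm at most $\Gamma_0(\psi,\phi)$ on $L^\infty$. Schur's test shows that $E$ has norm at most $\Delta_q$ on $L^q(|m|\,d\xi)$, for $1\leq q\leq2$. By density, the formula above applied to $U^*$ says
\[
\widehat{U^*f}=\overline m\,(\Id+E)\widehat f,\qquad f\in L^2 .
\]
As $\Delta_2<1$, the operator $U$ is bijective on $L^2$, and
\[
V^*g=\sum_{n\geq0}h_n,\qquad\widehat{h_n}=(-E)^n(\widehat g/\overline m).
\]

\smallskip Step 3. Let $g\in\PW$. If $1<p\leq2$, then $\norm{\widehat{h_n}}_{L^p}\lesssim\Delta_p^n$. So $V^*g\in L^{p'}$ by the Hausdorff--Young inequality.

If $p\leq1$, then
\[
[h_n]_s\lesssim\int|\xi|^s|\widehat{h_n}(\xi)|\,d\xi\lesssim\Delta_p^n .
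\]
We need slightly more smoothness. Let $t=s+\eps/2$. By \eqref{ad} and Lemma~\ref{sums}(i), we have $\sum_P|u_{PR}|\ell_P^{d/2+t}\lesssim\ell_R^{d/2+t}$. So $U^*$ is bounded for $[\,\cdot\,]_t$. Since $\widehat{h_{n+1}}=\widehat{h_n}-\widehat{U^*h_n}/\overline m$, Step 1 gives $[h_n]_t\lesssim C^n$ for some $C$. Therefore
\[
[h_n]_{s+\vartheta\eps/2}\leq[h_n]_s^{1-\vartheta}[h_n]_t^\vartheta\lesssim\big(\Delta_p^{1-\vartheta}C^\vartheta\big)^n .
\]
This is summable for small $\vartheta>0$, and so $V^*g\in C^{s+\vartheta\eps/2}$.

Finally, if $\phi=\psi$, then \eqref{daub} implies $\Delta_p=\Gamma_0(\psi,\psi)<1$ for $1\leq p\leq\infty$. The statement about the inverse follows from Theorem~\ref{wiener}. \qed

\subsection*{Proof of Corollary~\ref{expansions}}
For $p<\infty$, write $f=U(U^{-1}f)$ and use Lemma~\ref{frame-ad}. For $p=\infty$, pair $U^{-1}f$ with the series $U^*g$, which converges unconditionally in $H^1$ for each $g\in H^1$. \qed

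\subsection*{Sharpness of the constant}

\begin{proposition}\label{sharp}
Let $p\neq2$ and $\eta>0$. For $d=B=1$ and a suitable $A$, there are $\widehat\psi,\widehat\phi\in C_c^\infty(\R\setminus\{0\})$ with $m=1$, $\Delta_2<\eta$ and $\Delta_p<1+\eta$, such that $U$ is not bijective on $X^p$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{sharp}]
By duality take $p<2$. Let $N$ be a large even integer and $A=N+2$. Choose $\kappa\in C_c^\infty(-\frac12,\frac12)$ with $0\leq\kappa\leq1$ and $\kappa=1$ for $|\xi|\leq(N+1)/(2A)$. Put $\widehat\psi(\xi)=\kappa(\xi)-\kappa(A\xi)$. Then $\widehat\psi\geq0$ and $\sum_j\widehat\psi(A^j\xi)=1$. Choose a smooth $\rho$ with $0\leq\rho\leq1$, compactly supported in $0<|\xi|<\frac12$, and equal to $1$ on the support of $\widehat\psi$. Let
\[
\widehat\phi(\xi)=\rho(\xi)-\frac rN\sum_{1\leq|l|\leq N/2}\rho(\xi-l)\Big(\frac{|\xi-l|}{|\xi|}\Big)^s,\qquad r=\begin{cases}1,&p\leq1,\\(N+3)^{1/p'},&p>1.\end{cases}
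\]
Then $m=1$. From \eqref{crude}, both $\Gamma_0(\phi,\psi)$ and $\Gamma_s(\phi,\psi)$ are at most $r$. Also $\Gamma_0(\psi,\phi)\leq r/N$, because at most one $j$ satisfies $\frac12<|A^j\xi|<\frac{N+1}2$. So $\Delta_2\leq rN^{-1/2}\to0$ and $\limsup\Delta_p\leq1$ as $N\to\infty$.

Take $\widehat g=1_{[1,3/2]}$, and let $h_n$ be as in the last proof. The operator $-E$ moves mass from $\xi$ to the points $\xi+A^jl$, $1\leq|l|\leq N/2$, with the nonnegative weights
\[
\frac rN\,\widehat\psi(A^{-j}\xi)\Big(\frac{|\xi|}{|\xi+A^jl|}\Big)^s .
\]
Hence $\widehat{h_n}\geq0$ and $\int|\xi|^s\widehat{h_n}=r^n\int|\xi|^s\widehat g$. By induction, $\widehat{h_n}$ is supported where $\frac12\leq A^{-n}|\xi|\leq\frac{N+1}2$, since only $j=n+1$ acts on that set.

Choose $0\leq\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ for $\frac12\leq|\xi|\leq A$, and let $\widehat{\varphi_n}=\widehat\varphi(A^{-n}\cdot)$. Then $\langle V^*g,\varphi_n\rangle\geq\int\widehat{h_n}\gtrsim r^nA^{-ns}$. But this pairing would be $O(A^{n/p'})$ if $V^*g\in L^{p'}$, and $O(A^{-nt})$ if $V^*g\in C^t$. So \eqref{criterion} fails.
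\end{proof}

\section{\bf Example: Mexican hat expansions in the optimal range}
\label{mexican}

Let $A=2$ and $0<B\leq1$, and consider the Mexican hat $\psi(x)=(d-|x|^2)e^{-|x|^2/2}$ on $\Rd$. Its moments of orders $0$ and $1$ vanish, while $\int x_1^2\psi\,dx\neq0$. So $\psi\in H^p$ exactly when $s<2$, that is, when $p>d/(d+2)$.

\begin{theorem}[Mexican hat]\label{hat}
\

(i) Let $d\leq1000$. There is a Schwartz analyzer $\phi$ for which $U$ is bijective on $X^p$ whenever $d/(d+2)<p\leq\infty$. Hence every element of these spaces has a Mexican hat expansion as in Corollary~\ref{expansions}.

(ii) Let $d=1$ and $\phi=\psi$. Then $U$ is bijective on $X^p$ whenever $0.334\leq p\leq\infty$.

In both cases $U^{-1}$ is a Calder\'on--Zygmund operator.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{hat}]
We apply Theorems~\ref{computable} and \ref{wiener}, using \eqref{crude}. Work in the variable $u=2\pi\xi$. Up to a constant factor, which does not affect $\Gamma_t$, we have $\widehat\psi=h(|u|)$ with $h(u)=u^2e^{-u^2/2}$. Put $\omega=2\pi/B\geq2\pi$ and $c=2\pi-1$.

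\smallskip
1. For part (i) we use a band-limited reciprocal of $\widehat\psi$, following \cite{BL13}. Choose a smooth $\beta\geq0$ supported in $1/4\leq|u|\leq1$ with $\sum_j\beta(2^ju)=1$, and let $\widehat\phi=\beta(u)/h(|u|)$. Then $m=1$, and $h>0.06$ on the support of $\beta$. The pair is $p$-regular whenever $s<2$.

If $|u|\leq1$ and $l\neq0$, then $|u+\omega l|\geq c|l|$. Using $|l|^2\leq e^{|l|^2-1}$, we find
\begin{align*}
\Gamma_0(\psi,\phi)\leq\frac1{0.06}\sum_{l\neq0}h(c|l|)&\leq\frac{c^2}{0.06\,e}\Big[\Big(\sum_{n\in\Z}e^{-(c^2/2-1)n^2}\Big)^d-1\Big]\\
&\leq172\big[(1+5\cdot10^{-6})^d-1\big]<0.87 .
\end{align*}
In the sum \eqref{crude} for $\Gamma_t(\phi,\psi)$, a nonzero term has $|2^ju+\omega l|\leq1$. Then $|2^ju|\geq c$, the index $l$ is determined by $j$, and the last factor is at most $1$. So for every $t\geq0$,
\[
\Gamma_t(\phi,\psi)\leq\frac1{0.06}\sum_{i\geq0}h(2^ic)<0.0005 .
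\]
Thus $\Delta_p<1$ for all $p$, which proves (i).

\smallskip
2. For part (ii) it suffices to show $\Gamma_t(\psi,\psi)<1$ for $0\leq t\leq1.995$. The function $h^2$ increases up to $\sqrt2$ and then decreases. For $1\leq u\leq2$, and so for all $u\neq0$,
\[
m\geq\min\big\{h(1)^2+h(1/2)^2,\ h(2)^2+h(1/\sqrt2)^2\big\}>0.41 ,
\]
as one sees by keeping the terms $h(u)^2+h(u/2)^2$. The double sum in \eqref{crude} equals $\sum_j\sum_{l\neq0}k(2^ju,2^ju+\omega l)$, where
\[
k(a,b)=|a|^{2-t}|b|^{2+t}e^{-(a^2+b^2)/2}.
\]

When $|a|\leq1$,
\[
\sum_{l\neq0}k(a,a+\omega l)\leq|a|^{0.005}\sum_{l\geq1}\ \sum_{b\in\{2\pi l-1,\,2\pi l\}}b^4e^{-b^2/2}\leq0.0007\,|a|^{0.005}.
\]
So the indices $j$ with $|2^ju|\leq1$ contribute at most $0.0007/(1-2^{-0.005})<0.203$.

For the other indices let $b=a+\omega l$, and write $a^2+b^2=2(w^2+z)$ with $w=a+\omega l/2$ and $z=\omega^2l^2/4\geq\pi^2l^2$. Then
\[
k(a,b)\leq4(w^2+z)^2e^{-w^2-z}\leq4z^2e^{-z}\,e^{-(1-2/\pi^2)w^2}.
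\]
The points $a=2^ju$ with $|a|>1$ are at least $1$ apart. The sum of the last Gaussian over these points is at most its maximum plus its integral, which is less than $3$. So these indices contribute at most $24\sum_{l\geq1}\pi^4l^4e^{-\pi^2l^2}<0.123$.

Altogether $\Gamma_t(\psi,\psi)<(0.203+0.123)/0.41<0.8$.
\end{proof}

\appendix

\section{\bf Sums over dyadic cubes}

\begin{lemma}\label{sums}
(i) If $c>d/2$ and $\rho>0$, then $\sum_{P\,:\,D(P,R)\leq\rho}\ell_P^{2c}\lesssim\rho^{2c}$.

Now let $\eps>0$, and let $Z$ be a matrix with $|Z_{PR}|\leq\big(\ell_P\ell_R/D(P,R)^2\big)^{d/2+\eps}$.

(ii) $Z$ is bounded for the norm $\norm\cdot_{2,t}$ whenever $|t|<\eps$.

(iii) If $1<q<\infty$, then $\Pi_jZ\Pi_k$ has operator norm $\lesssim2^{-\eps|j-k|}$ for $\norm\cdot_{q,\,d/q-d/2}$.
\end{lemma}

When a sum contains powers of $D(P,R)$, we apply part (i) on each shell $2^{n-1}<D(P,R)\leq2^n$.

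\begin{proof}[Proof of Lemma~\ref{sums}]
(i) The sum contains $O((\rho/a)^d)$ cubes of each side $a\leq\rho$, and no larger ones.

(ii), (iii) Let $a=2^{-j}$ and $b=2^{-k}$. Comparison with an integral shows that the block $\Pi_jZ\Pi_k$ has row sums
\[
\lesssim(ab)^{d/2+\eps}\,b^{-d}(a+b)^{-2\eps}\leq(a/b)^{d/2}\,2^{-\eps|j-k|}.
\]
Similarly its column sums are $\lesssim(b/a)^{d/2}2^{-\eps|j-k|}$. By Schur's test, its norm for $\norm\cdot_{q,0}$ is $\lesssim(a/b)^{d/2-d/q}2^{-\eps|j-k|}$. This is (iii). Taking $q=2$, the block has norm $\lesssim2^{-(\eps-|t|)|j-k|}$ for $\norm\cdot_{2,t}$, and Young's inequality gives (ii).
\end{proof}

\section{\bf Replacing functions by their averages}

The next lemma is a version of an inequality of Grafakos and Kalton \cite{GK01}. We include a short proof.

\begin{lemma}\label{concave}
Let $0<r<1$. Suppose $H_I\geq0$ is supported in $3I$ and $\int H_I\leq\mu_I$, for each dyadic cube $I$. Then
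\[
\int\Big(\sum_IH_I\Big)^r\lesssim\int\Big(\sum_I\mu_I|I|^{-1}1_I\Big)^r .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{concave}]
Write $H$ and $G$ for the two sums. We may assume $0<\int G^r<\infty$, and ignore cubes with $\mu_I=0$. Let $W=(\cM(G^{r/2}))^{2/r}$, so that $\int W^r\lesssim\int G^r$ by the maximal theorem. On $3I$ we have
\[
W^{r-1}\lesssim\Big(\frac1{|I|}\int_IG^{r/2}\Big)^{2(r-1)/r}\leq\frac1{|I|}\int_IG^{r-1},
\]
by Jensen's inequality. Therefore $\int HW^{r-1}\lesssim\int G\,G^{r-1}=\int G^r$. H\"older's inequality now gives
\[
\int H^r\leq\Big(\int HW^{r-1}\Big)^r\Big(\int W^r\Big)^{1-r}\lesssim\int G^r .\qedhere
\]
\end{proof}

\end{document}
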